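\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Weyl's inequality for spectra on lines and ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenvalues of two normal matrices $A$, $B$ can be matched
within $\|A-B\|$ if the spectra lie on two arbitrary lines, or on an ellipse
and a line through its foci; in particular if $A$ is hermitian and $B$ is
unitary. Apart from concentric circles, no other pair of lines or ellipses has
this property.
\end{abstract}
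\maketitle

\section{Introduction and Results}

The purpose of this paper is to decide, for any two curves each of which is a
line or an ellipse, whether Weyl's perturbation inequality holds for normal
matrices with spectra on these curves. Throughout, $\|\cdot\|$ is the operator
norm, $\Re M=\frac12(M+M^*)$, and eigenvalues are counted with multiplicity. A
circle counts as an ellipse with both foci at its centre.

\begin{definition}
For normal $n\times n$ matrices $A$, $B$ with eigenvalues $a_1,\dots,a_n$ and
$b_1,\dots,b_n$ the \textbf{matching distance} is
\[
d(A,B):=\min_{\pi\in S_n}\max_{1\leq j\leq n}|a_{\pi(j)}-b_j|.
\]
Two sets $\Gamma,\Gamma'\subset\mathbb{C}$ form a \textbf{Weyl pair} if
\begin{equation}
d(A,B)\leq\|A-B\| \label{weyl}
\end{equation}
for every $n$ and all normal $n\times n$ matrices $A$, $B$ with spectra in
$\Gamma$ and $\Gamma'$, respectively.
\end{definition}

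Weyl \cite{Weyl} proved (\ref{weyl}) for hermitian matrices in 1912. Whether it
holds for all normal matrices was a prominent question of perturbation theory
for three decades (see \cite{Mirsky} and \cite[Chapter VI]{BhatiaBook}), until
Holbrook \cite{Holbrook} found a counter-example with $n=3$. The inequality is
true in general if the right hand side is multiplied by an absolute constant
\cite{BDM,BDK}. There remains the problem of finding the positions of the
spectra for which no constant is needed. The following elementary facts show
that (\ref{weyl}) then gives the exact distance between two unitary orbits, and
that the difficulties begin at $n=3$.

\begin{proposition}
For normal $A$, $B$ we have $\min_U\|A-UBU^*\|\leq d(A,B)$, where $U$ ranges
over the unitary group, with equality if the spectra lie in the two sets of a
Weyl pair. For $n\leq2$ inequality (\ref{weyl}) always holds.
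\end{proposition}

\begin{proof}
The value $d(A,B)$ is attained by a matrix $UBU^*$ commuting with $A$, and
$d(A,UBU^*)$ does not depend on $U$. This gives the first assertion. If $\xi$
is a unit eigenvector of $A$ for $a$, then $\|(a-B)\xi\|\leq\|A-B\|$, so some
eigenvalue of $B$ lies within $\|A-B\|$ of $a$. The same holds with $A$ and $B$
exchanged, and for $n\leq2$ this yields a matching.
\end{proof}

We shall freely use two invariance properties.

\begin{enumerate}
\item If $(\Gamma,\Gamma')$ is a Weyl pair, so is $(\Gamma',\Gamma)$.

\item A Weyl pair remains one if a map $z\mapsto\alpha z+\beta$ with
$\alpha\neq0$, or the map $z\mapsto\bar z$, is applied to both sets.
\end{enumerate}

Besides the case where $A-B$ is itself normal \cite{Bhatia82}, inequality
(\ref{weyl}) is known for the following pairs of curves.

\begin{enumerate}
\item Two equal lines \cite{Weyl}, and hence two parallel lines.

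\item Two perpendicular lines (Sunder \cite{Sunder}).

\item Two equal circles (Bhatia and Davis \cite{BD}).

\item Two concentric circles (Bhatia and Holbrook \cite{BH}).
\end{enumerate}

The simplest cases missing from this list are two lines meeting at an oblique
angle, and a hermitian matrix paired with a unitary one. As far as we know,
neither has been decided. We settle both and complete the list for all lines
and ellipses. The answer differs from the one for the related Marcus--de
Oliveira problem on $\det(A+B)$, where it suffices that one spectrum lies on a
circle or a line, whatever the other may be \cite{Huang}.

In Section 2 we represent a contraction by a unitary matrix of the same size
and a prescribed point of the unit circle. This bounds the total number of
large eigenvalues of its hermitian parts in several directions (Theorem
\ref{caps}) and settles the case of two lines. Appendix 2 shows that the
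averaging argument which works for perpendicular lines cannot do so. Section 3
treats an ellipse and its major axis by solving a quadratic matrix inequality
for each of its two unknowns. In Section 4 we construct counter-examples near
commuting pairs. Together these steps give our main result.

\begin{theorem}
\label{TH}Let each of $\Gamma$, $\Gamma'$ be a line or an ellipse. Then
$(\Gamma,\Gamma')$ is a Weyl pair if and only if one of the following holds:

\begin{enumerate}
\item both curves are lines;

\item one is an ellipse and the other is a line through both of its foci;

\item the curves are concentric circles.
\end{enumerate}

For every other pair, (\ref{weyl}) fails already for $n=3$.
\end{theorem}

\begin{remark}
Case (2) contains the pair of a hermitian and a unitary matrix. The parabola
$y^2=2px$ is a limit of the ellipses $y^2=2px-\varepsilon x^2$, so by
continuity a parabola and its axis form a Weyl pair as well.
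\end{remark}

\begin{remark}
The theorem concerns the operator norm only. For the pairs where (\ref{weyl})
fails we do not determine the best constant.
\end{remark}

\begin{remark}
\label{classical}Theorem \ref{TH} is proved in Section 5. Parallel lines and
concentric circles reduce at once to (\ref{weyl}) for two hermitian matrices
\cite{Weyl} and for two unitary matrices \cite{BD}, and we dispose of them here.
\end{remark}

\begin{proof}
For hermitian $A$, $T$ and real $\eta$, and for unitary $U$, $V$ and $r,s>0$,
\[
\|A-T-i\eta\|^2=\eta^2+\|A-T\|^2,\qquad \|rU-sV\|^2=(r-s)^2+rs\|U-V\|^2,
\]
as one sees by expanding $M^*M$ for the matrix $M$ on the left. The same
identities hold for each pair of eigenvalues. Hence an optimal matching for
$(A,T)$, respectively $(U,V)$, does what is required.
\end{proof}

\section{Representation of Contractions}

We recall three facts about hermitian matrices (see \cite{BhatiaBook}). If
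$H\leq H'$, then the $j$-th smallest eigenvalue of $H$ is at most that of $H'$;
we call this \emph{monotonicity}. Congruent matrices have the same inertia.
Finally, the square root is operator monotone, so that
\begin{equation}
H^2\leq R^2,\ R\geq0\quad\Longrightarrow\quad-R\leq H\leq R. \label{root}
\end{equation}

The next lemma is a closed form of a unitary dilation with a prescribed
eigenvalue. The idea of using such dilations comes from the study of numerical
ranges and Poncelet curves, see \cite{GauWu,Mirman,GLW}.

\begin{lemma}
\label{rep}Let $M$ be an $n\times n$ matrix with $\|M\|\leq1$, and let $\zeta$
be a point of the unit circle which is not an eigenvalue of $M$. Then there are
$n\times n$ matrices $P$, $W$, with $0<P\leq I$ and $W$ unitary, such that
\[
M=\zeta(I-P^2)+PWP.
\]
\end{lemma}

\begin{proof}
Passing to $\bar\zeta M$ we may take $\zeta=1$. Put $S:=I-M$ and
$G:=S^{-1}+(S^*)^{-1}$. Then $S^*GS=S+S^*$, whence
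\[
S^*(G-I)S=S+S^*-S^*S=I-M^*M\geq0.
\]
Thus $G\geq I$, and $P:=G^{-1/2}$ satisfies $0<P\leq I$. For
$W:=I-P^{-1}SP^{-1}$ we find
\[
W^*W=I-P^{-1}(S+S^*-S^*GS)P^{-1}=I
\]
and $PWP=P^2-I+M$.
\end{proof}

For $u\in\mathbb{C}\setminus\{0\}$ and $t\in\mathbb{R}$ we define the
\textbf{cap}
\[
C(u,t):=\{z\in\mathbb{C}:\ |z|\leq1,\ \Re(\bar uz)\geq t\}.
\]
Its \textbf{count} $N(u,t)$ with respect to $M$ is the number of eigenvalues of
$\Re(\bar uM)$ in $[t,\infty)$. For a normal contraction this is the number of
eigenvalues of $M$ in the cap, and the following statement is then obvious. In
general the matrices $\Re(\bar uM)$ do not commute.

\begin{theorem}
\label{caps}Let $M$ be an $n\times n$ matrix with $\|M\|\leq1$. If the caps
$C(u_1,t_1),\dots,C(u_l,t_l)$ are pairwise disjoint, then
\[
N(u_1,t_1)+\dots+N(u_l,t_l)\leq n.
\]
\end{theorem}

\begin{proof}
Every eigenvalue of $\Re(\bar uM)$ equals $\Re(\bar uz)$ for some
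$z=\langle M\xi,\xi\rangle$ with $\|\xi\|=1$. So an empty cap has count zero,
and we may assume that all caps are non-empty and that $l\geq2$. They meet the
unit circle in disjoint, non-empty closed sets, which cannot cover it since it
is connected. We can therefore choose $\zeta$ on the circle, outside all caps
and outside the spectrum of $M$.

Let $(u,t)$ be one of the pairs $(u_j,t_j)$. Then $\Re(\bar u\zeta)<t$, and
Lemma \ref{rep} gives
\begin{align*}
\Re(\bar uM)-t&=\bigl(\Re(\bar u\zeta)-t\bigr)(I-P^2)+P\bigl(\Re(\bar uW)-t\bigr)P\\
&\leq P\bigl(\Re(\bar uW)-t\bigr)P.
\end{align*}
By monotonicity and inertia, $N(u,t)$ is at most the number of non-negative
eigenvalues of $\Re(\bar uW)-t$. This is the number of eigenvalues of $W$ in
$C(u,t)$. The matrix $W$ is the same for all caps and has $n$ eigenvalues, so
the assertion follows by summation.
\end{proof}

\begin{proposition}
\label{lines}Two lines which meet in a single point form a Weyl pair.
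\end{proposition}

\begin{proof}
We may assume that $A$ is hermitian and $B=e^{i\theta}T$, where $0<\theta<\pi$
and $T$ is hermitian with eigenvalues $t_1,\dots,t_n$. Put $M:=A-B$. The case
$M=0$ is trivial, so we scale to $\|M\|=1$. We introduce real coordinates by
\[
z=x(z)-e^{i\theta}y(z).
\]
Then $x(z)=\Re(\bar uz)$ and $y(z)=\Re(\bar wz)$ for certain $u,w\neq0$, and
\[
\Re(\bar uM)=A,\qquad\Re(\bar wM)=T.
\]
Hence the part of the closed unit disc where $x\geq\alpha$ is a cap whose count
is $\#\{i:a_i\geq\alpha\}$. Likewise the conditions $x\leq\alpha$, $y\geq\beta$
and $y\leq\beta$ define caps which count the corresponding eigenvalues of $A$
or $T$.

Let $I_j:=\{x\in\mathbb{R}:|x-e^{i\theta}t_j|\leq1\}$. This compact interval is
non-empty, as it contains $\langle A\xi,\xi\rangle$ for a unit eigenvector
$\xi$ of $T$ for $t_j$. Suppose that $d(A,B)>1$. By Lemma \ref{hall} in
Appendix 1 there is a set $J$ such that $K:=\bigcup_{j\in J}I_j$ is an interval
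containing only $k<|J|$ eigenvalues of $A$. Choose $\alpha_-<\min K$ and
$\alpha_+>\max K$ so that $(\alpha_-,\alpha_+)$ contains no further ones. The
caps $C_-$ and $C_+$ given by $x\leq\alpha_-$ and $x\geq\alpha_+$ are disjoint,
and their counts add up to $n-k$. The sets $Y_\pm:=y(C_\pm)$ are compact
intervals or empty, and by the definition of $K$
\begin{equation}
t_j\notin Y_-\cup Y_+\qquad\text{for }j\in J. \label{avoid}
\end{equation}

Let $Y$ be a connected component of $Y_-\cup Y_+$. Choose $\beta_-<\min Y$ and
$\beta_+>\max Y$ so that every $t_j$ in $(\beta_-,\beta_+)$ lies in $Y$. The two
caps given by $y\leq\beta_-$ and $y\geq\beta_+$, together with those of the
caps $C_\pm$ which $y$ maps into $Y$, are pairwise disjoint. The first two have
total count $n-\#\{j:t_j\in Y\}$. By Theorem \ref{caps} the others have total
count at most $\#\{j:t_j\in Y\}$. We sum over the components $Y$, recalling
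that an empty cap has count zero, and obtain
\[
\#\{j:t_j\in Y_-\cup Y_+\}\geq n-k.
\]
With (\ref{avoid}) this gives $|J|\leq k$, a contradiction.
\end{proof}

\section{Quadratic Inequalities}

We turn to the real axis and the ellipse $y^2=k^2(1-x^2)$. Until the end of the
section we assume $0<k<1$. Let $A$ be hermitian and let $B=X+iY$ have its
spectrum on the ellipse, so that $X$, $Y$ are commuting hermitian matrices with
$Y^2=k^2(I-X^2)$. Put $M:=A-B$, $\delta:=\|M\|$ and $\kappa:=k^2-\delta^2$. As
in the case of perpendicular lines \cite{Sunder} we start from
\[
(A-X)^2+Y^2=\tfrac12(M^*M+MM^*)\leq\delta^2,
\]
which here reads
\begin{equation}
(A-X)^2\leq k^2X^2-\kappa. \label{quad}
\end{equation}
For real $a$ and a point $b$ of the ellipse with real part $x$ we have
\[
|a-b|^2-\delta^2=q(a,x):=(a-x)^2-k^2x^2+\kappa.
\]
It is therefore enough to prove the following lemma.

\begin{lemma}
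\label{match}Let $0<k<1$ and $\kappa\in\mathbb{R}$, and let $A$, $X$ be
hermitian matrices with eigenvalues $a_i$, $x_j$ which satisfy (\ref{quad}).
Then there is a permutation $\pi$ with $q(a_{\pi(j)},x_j)\leq0$ for all $j$.
\end{lemma}

\begin{proof}
By (\ref{quad}) the functions
\[
f_\pm(x):=x\pm\sqrt{k^2x^2-\kappa}
\]
are defined on the spectrum of $X$. The condition $q(a,x)\leq0$ means that
$k^2x^2\geq\kappa$ and $f_-(x)\leq a\leq f_+(x)$. From (\ref{root}) we get
\begin{equation}
f_-(X)\leq A\leq f_+(X). \label{solveA}
\end{equation}
If $\kappa\leq0$, the square root is a $k$-Lipschitz function on $\mathbb{R}$,
so $f_-$ and $f_+$ are increasing. By monotonicity it then suffices to arrange
both lists of eigenvalues in increasing order.

Now let $\kappa>0$. Then $X$ is invertible and $f_\pm(x)$ have the same sign as
$x$. By (\ref{solveA}), $A$ has at least as many positive and at least as many
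negative eigenvalues as $X$. So $A$ is invertible too, and both matrices have
the same number $m$ of positive eigenvalues. Since the problem is invariant
under $(A,X)\mapsto(-A,-X)$, we only have to match these. On
$[x_0,\infty)$, where $x_0:=\sqrt\kappa/k$, the function $f_+$ is increasing,
while $f_-$ is convex but no longer monotone.

To compensate we also solve (\ref{quad}) for $X$. With $e:=1-k^2>0$ we have
\[
e\bigl((A-X)^2-k^2X^2+\kappa\bigr)=(A-eX)^2-k^2A^2+e\kappa.
\]
Hence $(A-eX)^2\leq k^2A^2-e\kappa$, and (\ref{root}) yields
\begin{equation}
X\geq g(A),\qquad g(a):=\frac{a-\sqrt{k^2a^2-e\kappa}}{e}. \label{solveX}
\end{equation}
For a positive eigenvalue $a$ of $A$ we have $g(a)>0$ and $q(a,g(a))=0$, so
\begin{equation}
g(a)\geq x_0\qquad\text{and}\qquad f_-(g(a))\leq a\leq f_+(g(a)). \label{ga}
\end{equation}

We apply Lemma \ref{hall} to the positive $a_i$ and the intervals
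$I_j:=[f_-(x_j),f_+(x_j)]$ with $x_j>0$. Let $J$ be a non-empty set of such
indices for which $\bigcup_{j\in J}I_j$ is an interval $[\alpha,\alpha']$. We
must show that at most $m-|J|$ positive eigenvalues of $A$ lie outside it. Put
\[
\xi:=\max_{j\in J}x_j,\qquad S:=\{x\geq x_0:\ f_-(x)<\alpha\}.
\]
Then $\alpha>0$ and $\alpha'=f_+(\xi)$. The set $S$ is convex and contains no
$x_j$ with $j\in J$, so it lies on one side of $\xi$. By (\ref{ga}), an
eigenvalue $a>\alpha'$ satisfies $g(a)>\xi$, and an eigenvalue
$a\in(0,\alpha)$ satisfies $g(a)\in S$. By monotonicity,
\begin{align}
\#\{i:g(a_i)>\xi\}&\leq\#\{j:x_j>\xi\}, \label{count1}\\
\#\{i:0<a_i<\alpha\}&\leq\#\{j:x_j\in S\}. \label{count2}
\end{align}
The first bound comes from (\ref{solveX}). For the second, count the
eigenvalues below $\alpha$ on both sides of $f_-(X)\leq A$ and remove the $n-m$
negative ones.

If $S\subset(\xi,\infty)$, every positive eigenvalue outside $[\alpha,\alpha']$
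is counted on the left of (\ref{count1}), and the right side is at most
$m-|J|$. Otherwise $S\subset[x_0,\xi)$. Then the index sets on the right of
(\ref{count1}) and (\ref{count2}) are disjoint from each other and from $J$,
and adding the two bounds again gives at most $m-|J|$.
\end{proof}

\begin{proposition}
\label{ellipse}An ellipse and a line through both of its foci form a Weyl pair.
\end{proposition}

\begin{proof}
After a similarity of the plane the curves are the real axis and
$y^2=k^2(1-x^2)$ with $0<k\leq1$. For $k<1$ we apply Lemma \ref{match}. For
$k=1$ the matrix $B=X+iY$ is unitary. We apply the case just proved to
$X+ik'Y$ and let $k'\uparrow1$; both sides of (\ref{weyl}) are continuous in
$k'$.
\end{proof}

\section{Small Perturbations}

It remains to find counter-examples for all other pairs. They are of order
three and rest on the familiar obstruction to a matching in that order
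(compare \cite{Holbrook}): every permutation pairs one of $a_1,a_2$ with one of
$b_1,b_2$. Writing $c_{ij}:=a_i-b_j$ we thus have
\begin{equation}
d(A,B)\geq\min\{|c_{11}|,|c_{12}|,|c_{21}|,|c_{22}|\}. \label{block}
\end{equation}

\subsection{Rotating a diagonal pair}

\begin{lemma}
\label{rotate}Let $a_1,a_2,a_3,b_1,b_2,b_3\in\mathbb{C}$ and $\delta>0$. Put
$\Delta:=\delta^2-|c_{33}|^2$ and, for $j=1,2$,
\[
\beta_j:=b_3-b_j,\qquad
h_j:=\Delta\Re(\bar c_{jj}\beta_j)-\delta^2|\beta_j|^2-\Re(\bar c_{jj}\bar c_{33}\beta_j^2).
\]
Assume that

\begin{enumerate}
\item $|c_{11}|=|c_{22}|=\delta$ and $\Delta>0$,

\item $\bar c_{11}c_{12}\neq\bar c_{21}c_{22}$,

\item $h_1>0$ and $h_2>0$.
\end{enumerate}

Then $\|\diag(a_1,a_2,a_3)-U\diag(b_1,b_2,b_3)U^*\|<\delta$ for some unitary $U$.
\end{lemma}

\begin{proof}
Multiplication by $U$ on the right shows that the norm in question is that of
$Z:=(c_{ij}U_{ij})$. For $\eta\in\mathbb{C}$ and small $\varepsilon>0$ we take
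\[
U:=\exp\begin{pmatrix}
0&\varepsilon^2\eta&\varepsilon\\
-\varepsilon^2\bar\eta&0&\varepsilon\\
-\varepsilon&-\varepsilon&0
\end{pmatrix},
\]
so that
\[
U=\begin{pmatrix}
1-\frac12\varepsilon^2&\varepsilon^2(\eta-\frac12)&\varepsilon\\
-\varepsilon^2(\bar\eta+\frac12)&1-\frac12\varepsilon^2&\varepsilon\\
-\varepsilon&-\varepsilon&1-\varepsilon^2
\end{pmatrix}+O(\varepsilon^3).
\]
The entries of the hermitian matrix $F:=\delta^2I-Z^*Z$ are, for $j=1,2$,
\begin{align*}
F_{33}&=\Delta+O(\varepsilon^2),\\
F_{j3}&=-\varepsilon g_j+O(\varepsilon^2),\qquad
g_j:=\bar c_{jj}c_{j3}-\bar c_{3j}c_{33},\\
F_{jj}&=\varepsilon^2(\delta^2-|c_{3j}|^2)+O(\varepsilon^3),\\
F_{12}&=-\varepsilon^2\bigl(\eta(\bar c_{11}c_{12}-\bar c_{21}c_{22})+\omega\bigr)+O(\varepsilon^3),
\end{align*}
where $\omega$ does not depend on $\eta$. The Schur complement of $F_{33}$ is
therefore $\varepsilon^2S+O(\varepsilon^3)$, with
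\[
S_{jj}=\delta^2-|c_{3j}|^2-\frac{|g_j|^2}{\Delta},\qquad
S_{12}=-\eta(\bar c_{11}c_{12}-\bar c_{21}c_{22})-\omega-\frac{g_1\bar g_2}{\Delta}.
\]
By (2) we can fix $\eta$ so that $S_{12}=0$. Since $c_{j3}=c_{jj}-\beta_j$ and
$c_{3j}=c_{33}+\beta_j$, we have
$g_j=\Delta-\bar c_{jj}\beta_j-c_{33}\bar\beta_j$ and
\begin{align*}
\Delta S_{jj}&=\Delta\bigl(\Delta-2\Re(\bar c_{33}\beta_j)-|\beta_j|^2\bigr)-|g_j|^2\\
&=2\Delta\Re(\bar c_{jj}\beta_j)-\Delta|\beta_j|^2-|\bar c_{jj}\beta_j+c_{33}\bar\beta_j|^2
=2h_j.
\end{align*}
By (3) the matrix $S$ is positive definite. So is $F$ for small $\varepsilon$,
which means $\|Z\|<\delta$.
\end{proof}

\subsection{Three points on a short arc}

We now place $b_1,b_2,b_3$ near a point at which the distance from $a_2$ has a
non-degenerate local maximum along the curve.

\begin{lemma}
\label{arc}Let $b$ be a point of an ellipse $\Gamma'$, with inner unit normal
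$\nu$, radius of curvature $r$ and centre of curvature $o:=b+r\nu$. Suppose
that a set $\Gamma$ contains points $a_1,a_2,a_3$ such that

\begin{enumerate}
\item $a_2=b+R\nu$ with $R>r$,

\item $|a_1-b|=R$ and $a_1\notin b+\mathbb{R}\nu$,

\item $|a_3-o|<|a_2-o|$.
\end{enumerate}

Then (\ref{weyl}) fails for two normal $3\times3$ matrices with spectra in
$\Gamma$ and $\Gamma'$.
\end{lemma}

\begin{proof}
By the invariance properties we may assume $o=0$, $b=1$ and $\Im a_1>0$. Then
$a_2=-s$ with $s>0$, $|a_1-1|=1+s$ and $|a_3|<s$. Near $1$ the ellipse has the
arc length parametrization
\[
b(\tau)=1+i\tau-\tfrac12\tau^2+O(\tau^3).
\]
The functions $p_j(\tau):=|a_j-b(\tau)|^2$ satisfy
\[
p_1(\tau)=(1+s)^2-2\tau\Im a_1+O(\tau^2),\qquad
p_2(\tau)=(1+s)^2-s\tau^2+O(\tau^3).
\]
Put $\Delta_0:=(1+s)^2-|a_3-1|^2>0$ and fix $\lambda>0$ so large that
\begin{equation}
\frac{1+s}{2}\,(s^2-|a_3|^2)-\frac{s\Delta_0}{\lambda+1}>0. \label{lambda}
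\end{equation}
For small $\tau>0$ we define
\[
\delta^2:=p_2(-\tau),\qquad b_1:=b(\sigma),\qquad b_2:=b(-\tau),\qquad
b_3:=b(\lambda\tau).
\]
Here $\sigma$ is the solution of $p_1(\sigma)=\delta^2$ near $0$. It exists and
is $O(\tau^2)$, because $p_1'(0)\neq0$. Thus $|c_{11}|=|c_{22}|=\delta$, and
$\Delta\to\Delta_0$ as $\tau\to0$. Moreover
\[
|c_{12}|^2=p_1(-\tau)>(1+s)^2>\delta^2,\qquad
|c_{21}|^2=p_2(\sigma)=(1+s)^2+O(\tau^4)>\delta^2.
\]
By (\ref{block}) the matching distance is at least $\delta$. It remains to
check assumptions (2) and (3) of Lemma \ref{rotate} for small $\tau$.

With $\gamma:=b_1-b_2=i\tau+O(\tau^2)$ we have $c_{12}=c_{11}+\gamma$ and
$c_{21}=c_{22}-\gamma$. Hence
\[
\bar c_{11}c_{12}-\bar c_{21}c_{22}=\bar c_{11}\gamma+c_{22}\bar\gamma
=i\tau(\bar a_1+s)+O(\tau^2),
\]
which is not zero since $a_1$ is not real. Next,
$\beta_1=i\lambda\tau+O(\tau^2)$ gives
\[
h_1=\Delta_0\lambda\tau\Im a_1+O(\tau^2)>0.
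\]
Finally $\beta_2=i(\lambda+1)\tau+O(\tau^2)$, and $c_{23}=c_{22}-\beta_2$ gives
\begin{align*}
2\Re(\bar c_{22}\beta_2)&=p_2(-\tau)-p_2(\lambda\tau)+|\beta_2|^2\\
&=\bigl(s(\lambda^2-1)+(\lambda+1)^2\bigr)\tau^2+O(\tau^3).
\end{align*}
As $c_{22}\to-(1+s)$ and $c_{33}\to a_3-1$, we obtain
\[
\lim_{\tau\to0}\frac{h_2}{(\lambda+1)^2\tau^2}
=\frac{\Delta_0}{2}\Bigl(1+s-\frac{2s}{\lambda+1}\Bigr)-(1+s)^2-(1+s)\Re(a_3-1).
\]
Since $\Delta_0-2(1+s)-2\Re(a_3-1)=s^2-|a_3|^2$, this limit is the left side of
(\ref{lambda}), so $h_2>0$.
\end{proof}

\subsection{Farthest points of an ellipse}

For an ellipse $\Gamma'$ we consider the $1$-Lipschitz function
\[
\rho(a):=\max_{b\in\Gamma'}|a-b|,\qquad a\in\mathbb{C}.
\]

\begin{lemma}
\label{far}Suppose that (\ref{weyl}) holds for all normal $3\times3$ matrices
with spectra in $\Gamma$ and in the ellipse $\Gamma'$.

\begin{enumerate}
\item If $\Gamma$ is a line, it passes through both foci of $\Gamma'$.

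\item If $\Gamma$ is a simple closed $C^1$ curve, then $\rho$ is constant on
$\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in\Gamma'$ be farthest from a point $a$, and differentiate the squared
distance from $a$ along $\Gamma'$ at $b$. The first derivative vanishes and the
second is non-positive. In the notation of Lemma \ref{arc} this says that
$a=b+\rho(a)\nu$ and $\rho(a)\geq r$. If $\rho(a)=r$, the second derivative
vanishes, hence so does the third, and the curvature is stationary at $b$. Then
$a$ is the centre of curvature at one of the four vertices, or the centre of
$\Gamma'$ if this is a circle. So $\rho(a)>r$ for all $a$ outside a finite set
$V$.

Let $\gamma$ be a $C^1$ parametrization of $\Gamma$. Call $a=\gamma(t_0)$
\emph{regular} if $a\notin V$ and $\rho\circ\gamma$ has a non-zero derivative
at $t_0$. Let $a_2$ be regular, let $b$ be farthest from it and put
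$R:=\rho(a_2)$. The function $|\gamma(t)-b|$ is at most $\rho(\gamma(t))$, with
equality at $t_0$, so it has the same derivative there. Thus $\Gamma$ crosses
the circle $|z-b|=R$ transversally at $a_2$. It follows, in both cases, that
$\Gamma$ meets this circle in a second point $a_1\neq a_2$. The circle through
$a_2$ with centre $o$ has the same tangent at $a_2$, so $\Gamma$ also contains
a point $a_3$ inside it. By our hypothesis Lemma \ref{arc} cannot apply. Hence
$a_1\in b+\mathbb{R}\nu$, that is,
\begin{equation}
b+R\nu\in\Gamma\qquad\text{and}\qquad b-R\nu\in\Gamma. \label{antipode}
\end{equation}

(1) On a line $\rho^2$ is strictly convex, so all but countably many points are
regular. By (\ref{antipode}) their farthest points lie on $\Gamma$. Therefore
$\Gamma\cap\Gamma'=\{p,p'\}$ is non-empty, and by continuity
$\rho(a)=\max\{|a-p|,|a-p'|\}$ for all $a\in\Gamma$. Taking $a=\frac12(p+p')$
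we see that $\Gamma'$ lies in the closed disc with diameter $[p,p']$. So
$[p,p']$ is a longest chord of the ellipse, and it contains the foci.

(2) Let $\rho_0$ be the maximum of $\rho$ on $\Gamma$, and $w$ the length of
the minor axis of $\Gamma'$. If $\rho$ is not constant on $\Gamma$, it is not
constant on some arc on which $\rho>\rho_0-w$. As $\rho\circ\gamma$ is
Lipschitz, this arc contains a regular point $a_2$. The width of $\Gamma'$ in
the direction $\nu$ is at least $w$, so $\rho(b-R\nu)\geq R+w>\rho_0$. This
contradicts (\ref{antipode}).
\end{proof}

\begin{remark}
For a circle $\Gamma'$ the level curves of $\rho$ are the circles concentric
with it. By Lemma \ref{far} they are the only simple closed $C^1$ curves which
form a Weyl pair with $\Gamma'$.
\end{remark}

\section{Proof of Theorem \ref{TH}}

The pairs in (1) are Weyl pairs by Proposition \ref{lines} and Remark
\ref{classical}, those in (2) by Proposition \ref{ellipse}, and those in (3) by
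Remark \ref{classical}.

Conversely, assume that (\ref{weyl}) holds for $n=3$ and that the curves are
not both lines. By symmetry let $\Gamma'$ be an ellipse. If $\Gamma$ is a line,
Lemma \ref{far} puts us in case (2). If $\Gamma$ is an ellipse, the same lemma
shows that $\rho$ has a constant value $R>0$ on $\Gamma$. In particular
$|a-b|\leq R$ for all $a\in\Gamma$, $b\in\Gamma'$.

We identify $\mathbb{C}$ with $\mathbb{R}^2$ and write the support functions of
$\Gamma$, $\Gamma'$ as
\[
h(u)=z_0\cdot u+\sqrt{Q(u)},\qquad h'(u)=z_0'\cdot u+\sqrt{Q'(u)},
\]
where $z_0$, $z_0'$ are the centres and $Q$, $Q'$ are positive definite
quadratic forms. Given a unit vector $u$, let $a\in\Gamma$ have outer normal
$u$ and let $b\in\Gamma'$ satisfy $|a-b|=R$. The disc of radius $R$ about $b$
contains $\Gamma$ and touches it at $a$, so $a-b=Ru$. The disc of radius $R$
about $a$ contains $\Gamma'$ and touches it at $b$, so $\Gamma'$ has outer
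normal $-u$ at $b$. Hence $h(u)+h'(-u)=R$. The odd part of this identity gives
$z_0=z_0'$, and the even part gives
\[
\sqrt{Q(u)}+\sqrt{Q'(u)}=R|u|\qquad\text{for all }u\in\mathbb{R}^2.
\]
For the quadratic form $G:=R^2|u|^2+Q-Q'$ it follows that $G^2=4R^2|u|^2Q$. The
polynomial $|u|^2$ is irreducible over $\mathbb{R}$, so it divides $G$. Thus
$G$, $Q$ and $Q'$ are constant multiples of $|u|^2$. The curves are concentric
circles, and we are in case (3). \qed

\section{Appendix 1: the marriage theorem}

Sections 2 and 3 use the following standard form of Hall's theorem \cite{Hall}
for intervals.

\begin{lemma}
\label{hall}Let $a_1,\dots,a_m$ be real numbers and $I_1,\dots,I_m$ non-empty
compact intervals. If there is no permutation $\pi$ with $a_{\pi(j)}\in I_j$
for all $j$, then there is a non-empty set $J$ such that $\bigcup_{j\in J}I_j$
is an interval which contains $a_i$ for fewer than $|J|$ indices $i$.
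\end{lemma}

\begin{proof}
By Hall's theorem there is a set $J'$ such that $\bigcup_{j\in J'}I_j$ contains
$a_i$ for fewer than $|J'|$ indices $i$. The connected components of this union
partition both $J'$ and this set of indices. In at least one component the
second part is smaller than the first, and we take that part of $J'$ for $J$.
\end{proof}

\section{Appendix 2: the averaged inequality}

For perpendicular lines, and in Section 3, the matrix $M=A-B$ enters only
through $\frac12(M^*M+MM^*)$. We show that for oblique lines this average does
not control the matching distance. Let $A$, $T$ be hermitian,
$B=e^{i\theta}T$ and $c:=\cos\theta$, so that
\[
\tfrac12(M^*M+MM^*)=A^2+T^2-c(AT+TA).
\]
In $\mathbb{R}^3$ we take $v:=(1,0,0)$ and the two orthonormal pairs
\[
p:=\frac{(1,2,0)}{\sqrt5},\quad p':=\frac{(2,-1,0)}{\sqrt5},\qquad
q:=\frac{(1,-1,1)}{\sqrt3},\quad q':=\frac{(2,1,-1)}{\sqrt6},
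\]
regarded as columns. The pairs span two distinct planes through $v$. Put
\[
A_0:=pp^*-p'p'^*,\qquad T_0:=q'q'^*-qq^*,
\]
and $A:=A_0+\mu$, $T:=T_0-\mu$ with $\mu:=c/(1+c)$ and $c>0$ small. Then
\begin{equation}
\tfrac12(M^*M+MM^*)=A_0^2+T_0^2+2c\Re\bigl((I+A_0)(I-T_0)\bigr)-2c(1-\mu).
\label{average}
\end{equation}
Both $A_0$ and $T_0$ have the eigenvalues $1,-1,0$, so every matching pairs two
non-zero ones. Formula (\ref{average}) also holds for scalars, and hence
\[
d(A,B)^2\geq2-2c(1-\mu).
\]
On the other hand $A_0^2+T_0^2$ is the sum of the projections onto the two
planes. Its largest eigenvalue is $2$, which is simple with eigenvector $v$, and
\[
\langle(I+A_0)v,(I-T_0)v\rangle
=4\langle v,p\rangle\langle p,q\rangle\langle q,v\rangle=-\tfrac4{15}.
\]
First order perturbation of this eigenvalue in (\ref{average}) gives
\[
\bigl\|\tfrac12(M^*M+MM^*)\bigr\|=2-2c(1-\mu)-\tfrac8{15}c+O(c^2)<d(A,B)^2
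\]
for small $c>0$, although $d(A,B)\leq\|M\|$ by Proposition \ref{lines}.

\end{document}
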